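\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\w}{\mathsf{w}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\begin{document}
\title[Roughness exponents for surface growth]
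  {Roughness exponents for a stochastic surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35K55, 35B45, 82C24}
\keywords{surface growth, Villain--Lai--Das Sarma equation, roughness exponent,
  stationary solutions}

\begin{abstract}
We study the stationary width of the one--dimensional surface growth
(Villain--Lai--Das Sarma) equation on a circle of large length $L$, at fixed
strength of the nonlinearity. For space--time white noise the width lies between
$L^{4/7-o(1)}$ and $L^{10/7+o(1)}$, and for noise with short--range correlations
it lies between constant multiples of $L^{2/3}$ and $L^{4/3}$. Hence the model
scales neither like its linearisation nor like the Edwards--Wilkinson or KPZ
equations. For noise with spectrum $|k|^{-2\rho}$, $\rho>\frac12$, we obtain the
exact roughness and dynamic exponents, $1+\frac{2\rho}3$ and $3-\frac{2\rho}3$.
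The proofs do not require uniqueness of solutions.
\end{abstract}
\maketitle

\section{Introduction}

Continuum models of growing surfaces are classified by their scaling exponents,
see \cite{BaSt95}. The most basic one is the \emph{roughness exponent} $\alpha$:
in a sample of size $L$ the fluctuations of the height saturate at a value of
order $L^\alpha$.

We are concerned with the equation
\begin{equation}\label{e:sg}
  \partial_t h + h_{xxxx} + (h_x^2)_{xx} = \eta
\end{equation}
on the circle $\T=\R/L\Z$, where $\eta$ is a Gaussian noise, white in time and
homogeneous in space. Both $h$ and $\eta$ have zero spatial mean. The
coefficients and the sign of the nonlinearity are fixed by a choice of units,
so that the only large parameter is $L$.

Equation \eqref{e:sg} was proposed for molecular beam epitaxy by Villain
\cite{Vil91} and by Lai and Das Sarma \cite{LaDa91}. Up to lower order terms it
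is also the model of amorphous growth of \cite{RaLiHa00}. Without the
nonlinearity one has $\alpha=\frac32$, while the Edwards--Wilkinson and KPZ
equations have $\alpha=\frac12$. The main prediction about \eqref{e:sg} is that it
represents a universality class different from these. A one--loop
renormalisation group computation \cite{LaDa91} gives $\alpha=1$ and a saturation
time $L^z$ with $z=3$. Janssen \cite{Jan97} found a small negative correction at
two loops, and we refer to \cite{LuAsFeAn19} for simulations. If the spectrum of
the noise behaves like $|k|^{-2\rho}$ at small wave numbers, the one--loop values
become
\begin{equation}\label{e:flory}
  \alpha = 1+\tfrac23\rho,\qquad z = 3-\tfrac23\rho,
\end{equation}
see \cite{LaFa91}, and \cite{Kat02} for a different approximation scheme.

The mathematical work has been done on domains of fixed size, or for small data.
Estimates for the noiseless equation go back to Putkaradze, Bohr and Krug
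\cite{PuBoKr97}. Global weak solutions were obtained in
\cite{BlGuRa02,StWi05,Win11}. Bl\"omker and Romito \cite{BlRo12} proved existence
and uniqueness for small data in the largest critical space, together with local
solvability of the stochastic equation. O\.za\'nski and Robinson \cite{OzRo19}
proved partial regularity. Closest to our subject are the paper of Bl\"omker and
Hairer \cite{BlHa04}, who constructed stationary solutions, and that of Bl\"omker,
Flandoli and Romito \cite{BlFlRo09}, who proved that each Markov solution has a
unique invariant measure. Both rely on logarithmic moments with constants depending
on $L$. We know of no earlier proof that the nonlinearity in \eqref{e:sg} changes
the roughness exponent.

Here we give such a proof. Let $\w$ be the root mean square height of a stationary
state. We show that, as $L\to\infty$,
\begin{align*}
  L^{4/7-o(1)} \le\; &\w \le L^{10/7+o(1)}
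    &&\text{for space--time white noise},\\
  cL^{2/3} \le\; &\w \le CL^{4/3}
    &&\text{for short--range correlated noise},\\
  cL^{1+2\rho/3} \le\; &\w \le CL^{1+2\rho/3}
    &&\text{for long--range noise with }\rho>\tfrac12 .
\end{align*}
The first two lines exclude both $\frac12$ and $\frac32$. In the third case,
where the noise acts mainly on the largest scales, we also identify the time scale
$L^z$, so both formulae in \eqref{e:flory} are exact there. For every $\rho\ge0$
the value of $\alpha$ in \eqref{e:flory} is a lower bound, provided the slope
scales in the usual way (Remark~\ref{r:janssen}). We do not determine the exponent
for white noise, and we do not settle the uniqueness of global solutions. Our
bounds hold for all stationary solutions selected by the regularisation of
Definition~\ref{def:state}.

The nonlinearity conserves $\int h^2$, so the energy balance cannot tell
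\eqref{e:sg} from the linear equation. We use instead functionals $\int F(h)$ in
which $F''$ is bounded and increasing. The nonlinearity dissipates them, while the
noise feeds them no faster than it feeds the energy. They are variants of the
exponential Lyapunov functionals known for the noiseless equation
\cite{StWi05,BlRo09,Win11}. White noise injects energy at an infinite rate, and
subtracting an Ornstein--Uhlenbeck process in our estimate only gives back the
exponent $\frac32$. We therefore subtract a stochastic convolution that contains
the dispersion produced by the local slope of the solution. The idea of freezing a
solution--dependent coefficient is borrowed from the theory of quasilinear
equations \cite{OtWe19}.

Section~\ref{sec:stat} defines stationary states and Section~\ref{sec:ex} describes
the noises. Section~\ref{sec:ent} contains the basic estimates and the result for
correlated noise. White noise is treated in Section~\ref{sec:white}. Finally,
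Section~\ref{sec:exist} shows that stationary states exist.

\section{Stationary solutions}\label{sec:stat}

Let $L\ge2\pi$ and $k_1=2\pi/L$. Sums over $k$ run over $k_1\Z\setminus\{0\}$, and
$m(D)$ is the Fourier multiplier with symbol $m$. Let $W$ be a two--sided
cylindrical Wiener process on $L^2(\T)$. Let $Q$ be the multiplier that vanishes on
constants and has an even symbol $q(k)\ge0$, bounded on $k_1\Z\setminus\{0\}$.
For $\kappa\in[0,1]$ consider
\begin{equation}\label{e:reg}
  dh + \bigl(h_{xxxx} + (h_x^2)_{xx} - \kappa(h_x^3)_x\bigr)\,dt = Q^{1/2}dW ,
\end{equation}
which is \eqref{e:sg} when $\kappa=0$. For a random field $f$ that is stationary in
time we write
\[
  \av{f} = \frac1L\,\E\int_\T f(t,x)\,dx .
\]

\begin{definition}\label{def:state}
A \emph{stationary solution} is a process $h$ with zero spatial mean and paths in
$C(\R;H^{-5})\cap L^2_{\mathrm{loc}}(\R;H^1)$, adapted to a filtration for which
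$W$ is a Wiener process, such that \eqref{e:reg} holds in the sense of
distributions and the joint law of $h$ and of the increments of $W$ is invariant
under time shifts. It is \emph{regular} if $\av{h_x^4}<\infty$, which we always
require when $\kappa>0$.

A \emph{stationary state} of \eqref{e:sg} is a stationary solution with $\kappa=0$
that is the limit in law, in $L^2_{\mathrm{loc}}(\R;H^1)$, of regular stationary
solutions with parameters $\kappa_n\to0$.
\end{definition}

The limit is taken at fixed $L$. We allow $\kappa_n=0$, so every stationary solution
of \eqref{e:sg} with $\av{h_x^4}<\infty$ is a stationary state. We do not know
whether the Galerkin limits of \cite{BlHa04} belong to this class.

The \emph{width} and the \emph{slope} of a stationary solution are
\[
  \w = \av{h^2}^{1/2},\qquad \s = \av{h_x^2}^{1/2}.
\]
Poincar\'e's inequality gives $k_1\w\le\s$. The positive constants $c,C$ never
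depend on $L$, on $\kappa$ or on the solution, and $A\asymp B$ means
$cB\le A\le CB$.

\section{Examples}\label{sec:ex}

We consider two kinds of noise.

\begin{example}[Correlated noise]\label{ex:corr}
Let $\rho\ge0$ and $q(k)=|k|^{-2\rho}q_0(k)$, where $q_0$ is a fixed even continuous
function with $q_0(0)>0$ and $0\le q_0(k)\le C(1+|k|)^{-2}$. The case $\rho=0$
includes white noise mollified in space on a fixed microscopic scale. For large $L$
we have $q(k_1)\asymp L^{2\rho}$ and
\begin{equation}\label{e:epsL}
  \frac1L\sum_k q(k)\le C\eps_L,\qquad
  \eps_L=\begin{cases}
    1, & \rho<\frac12,\\
    \log L, & \rho=\frac12,\\
    L^{2\rho-1}, & \rho>\frac12.
  \end{cases}
\end{equation}
\end{example}

\begin{example}[Space--time white noise]\label{ex:white}
Here $q\equiv1$, and the sum in \eqref{e:epsL} is infinite. We set $\rho=0$ in this
case.
\end{example}

In both examples the linear equation $\partial_th+h_{xxxx}=\eta$ has
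$\w^2=\frac1{2L}\sum_kq(k)k^{-4}$, so its width is of order $L^{3/2+\rho}$.

\section{The entropy argument}\label{sec:ent}

To cover both examples with one estimate, we allow a small part of the solution to
be removed first.

\begin{definition}\label{def:split}
A \emph{splitting} of a regular stationary solution is a decomposition $h=v+Z$ into
processes of zero spatial mean such that $\av{Z^2}\le1$, $\av{Z_x^4}\le1$ and
\begin{equation}\label{e:v}
  dv + \bigl((v_{xx}+v_x^2+R)_{xx} - \kappa(h_x^3)_x\bigr)\,dt = Q_1^{1/2}dW .
\end{equation}
Here $v,Z,R$ are adapted and jointly stationary, and $Q_1$ is a multiplier of the
same type as $Q$, with symbol $q_1$. We require that the \emph{cost}
\[
  \eps = 1+\eps_1+\av{R^2},\qquad \eps_1=\frac1L\sum_kq_1(k),
\]
is finite.
\end{definition}

For the noise of Example~\ref{ex:corr}, the choice $Z=R=0$ is a splitting of cost at
most $C\eps_L$. The next lemma is where the nonlinearity is used.

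\begin{lemma}\label{l:entropy}
For a splitting of cost $\eps$ and every $M\ge1$,
\begin{align}
  \av{v_{xx}^2}+\kappa\av{h_x^4} &\le C\eps,\label{e:energy}\\
  \av{v_x^4\,\uno_{\{|v|\le M\}}} &\le C\eps M.\label{e:level}
\end{align}
\end{lemma}

\begin{proof}
Note that $\av{v_x^4}<\infty$, so $v_x^2+R$ is square integrable. Mollify
\eqref{e:v} in space, apply It\^o's formula to the square of the $L^2$ norm and use
stationarity. The Cauchy--Schwarz and H\"older inequalities bound the second
derivative uniformly in the mollification, hence $\av{v_{xx}^2}<\infty$.

Now let $F\in C^4(\R)$ have bounded derivatives of orders $2$, $3$ and $4$. We repeat
the computation for $\int F(v)\,dx$ and remove the mollification, using convergence
of $v_{xx}$ in $L^2$ and of $v_x$ in $L^4$ on $\Omega\times\T$. This gives
\[
  \av{(F''v_{xx}+F'''v_x^2)(v_{xx}+v_x^2+R)} + \kappa\av{F''v_xh_x^3}
  = \frac{\eps_1}2\av{F''},
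\]
where the derivatives of $F$ are evaluated at $v$. For $g\in C^1(\R)$ we have
$\int g(v)v_x^2v_{xx}\,dx=-\frac13\int g'(v)v_x^4\,dx$. Therefore
\begin{multline}\label{e:balance}
  \av{F''v_{xx}^2} + \tfrac13\av{(2F'''-F'''')v_x^4}
  + \av{(F''v_{xx}+F'''v_x^2)R}\\
  + \kappa\av{F''v_xh_x^3} = \frac{\eps_1}2\av{F''}.
\end{multline}
By Young's inequality, $v_xh_x^3=h_x^4-Z_xh_x^3\ge\frac14h_x^4-\frac14Z_x^4$. The
choice $F(v)=v^2/2$ now gives \eqref{e:energy}.

For \eqref{e:level} let $f(r)=(1+\e^{-r})^{-1}$ and take $F''(v)=f(v/M)$. Since
$|f''|\le f'$ and $M\ge1$, we have $0<F''<1$, $0<F'''\le\frac14$ and
$|F''''|\le F'''$. Thus the second term of \eqref{e:balance} is at least
$\frac13\av{F'''v_x^4}$. Moreover
\[
  \bigl|(F''v_{xx}+F'''v_x^2)R\bigr| \le F''v_{xx}^2+\tfrac16F'''v_x^4+R^2 .
\]
It follows that $\frac16\av{F'''v_x^4}\le\frac12\eps_1+\av{R^2}+\frac14\le\eps$. It
remains to note that $F'''\ge f'(1)/M$ on $[-M,M]$.
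\end{proof}

\begin{lemma}\label{l:tails}
For a splitting of cost $\eps$,
\begin{gather}
  \av{\uno_{\{|v_x|>r\}}}\le C\eps L\,r^{-3}\qquad(r\ge1),\label{e:tail}\\
  \av{|v_x|^{5/2}+|h_x|^{5/2}}^{2/5}\le C(\eps L)^{1/3},\label{e:moment}\\
  \w\le C(\eps L^4)^{1/3},\qquad \s\le C(\eps L)^{1/3},\qquad
  \s^4\le C\eps(1+\w).\label{e:upper}
\end{gather}
If, for a given $L$, every regular stationary solution has a splitting of cost at
most $\eps$, then \eqref{e:upper} holds for every stationary state.
\end{lemma}

\begin{proof}
The function $v(t,\cdot)$ has zero mean, so it vanishes somewhere. If
$\|v(t)\|_\infty>M$, there is an arc $I$ on which $|v|\le M$ and
$\int_I|v_x|\,dx\ge M$. By H\"older's inequality $\int_Iv_x^4\,dx\ge M^4/L^3$. Hence
\eqref{e:level} gives
\[
  \Prob\bigl(\|v(t)\|_\infty>M\bigr)\le C\eps L^4M^{-3}\qquad(M\ge1).
\]
Using \eqref{e:level} once more,
\[
  \av{\uno_{\{|v_x|>r\}}}\le C\eps Mr^{-4}+C\eps L^4M^{-3}.
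\]
The choice $M=rL$ proves \eqref{e:tail}. Integrating in $r$ and recalling
$\av{Z_x^4}\le1$, we get \eqref{e:moment}. Together with Poincar\'e's inequality,
this gives the first two bounds in \eqref{e:upper}.

For the third bound let $M_0=1+\w$, so that $\av{v^2}\le M_0^2$. Put
$A_0=\{|v|\le M_0\}$ and $A_j=\{2^{j-1}M_0<|v|\le2^jM_0\}$ for $j\ge1$. Then
$\av{\uno_{A_j}}\le4^{1-j}$, and by \eqref{e:level}
\[
  \av{v_x^2}\le\sum_{j\ge0}\av{v_x^4\uno_{A_j}}^{1/2}\av{\uno_{A_j}}^{1/2}
  \le C\sum_{j\ge0}(\eps2^jM_0)^{1/2}2^{-j}\le C(\eps M_0)^{1/2}.
\]
Since $\av{Z_x^2}\le1$, the bound on $\s^4$ follows.

Finally, along a sequence converging to a stationary state, \eqref{e:moment} shows
that the random variables $\int_0^1\|h\|_{H^1}^2\,dt$ are bounded in
$L^{5/4}(\Omega)$. Hence $\w$ and $\s$ converge, and \eqref{e:upper} passes to the
limit.
\end{proof}

The lower bounds come from conservation of mass: the drift can undo the effect of the
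noise on a long wave only slowly. Let
\[
  X(t)=\frac1L\int_\T h(t,x)\cos(k_1x)\,dx
\]
be the fundamental mode of the surface.

\begin{lemma}\label{l:lower}
Let $h$ be any stationary solution of \eqref{e:sg} with $\s<\infty$, and let
$b=k_1^4\w+k_1^2\s^2$. Then for all $t>0$,
\begin{equation}\label{e:increment}
  \Bigl|\,\E|X(t)-X(0)|-\Bigl(\frac{q(k_1)\,t}{\pi L}\Bigr)^{1/2}\Bigr|\le bt .
\end{equation}
Moreover,
\begin{equation}\label{e:lower}
  \w\s^2+k_1^2\w^2\ge\frac{q(k_1)L}{32\pi^3}.
\end{equation}
\end{lemma}

\begin{proof}
Testing the equation with $\cos(k_1x)/L$ gives
$X(t)-X(0)=\int_0^tB\,ds+\beta(t)$, where $\beta(t)$ is a centred Gaussian variable of
variance $q(k_1)t/(2L)$ and
\[
  B=-k_1^4X+\frac{k_1^2}L\int_\T h_x^2\cos(k_1x)\,dx .
\]
Since $\E|X|\le\w$, we have $\E|B|\le b$, which proves \eqref{e:increment}. In
particular
\[
  \Bigl(\frac{q(k_1)}{\pi L}\Bigr)^{1/2}\le2\w\,t^{-1/2}+b\,t^{1/2}.
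\]
The infimum over $t$ gives $q(k_1)/(\pi L)\le8\w b$, which is \eqref{e:lower}.
\end{proof}

Combining the two lemmas, we obtain our first main result.

\begin{theorem}\label{t:corr}
Let the noise be as in Example~\ref{ex:corr}. For all sufficiently large $L$, every
stationary state of \eqref{e:sg} satisfies
\begin{equation}\label{e:main}
  c\,\eps_L^{-1/3}L^{(2+4\rho)/3}\le\w\le C\eps_L^{1/3}L^{4/3},
  \qquad \w\s^2\ge cL^{1+2\rho}.
\end{equation}
In particular $cL^{2/3}\le\w\le CL^{4/3}$ if $\rho=0$, and $\w=L^{4/3+o(1)}$ if
$\rho=\frac12$.

If $\rho>\frac12$ and $\alpha,z$ are given by \eqref{e:flory}, then
\[
  \w\asymp L^\alpha,\qquad \s\asymp L^{\alpha-1},
\]
and there is $c_0>0$, independent of $L$, such that
\begin{equation}\label{e:dynamic}
  \E|X(t)-X(0)|\asymp\w\,(t/L^z)^{1/2}\qquad\text{for }0<t\le c_0L^z .
\end{equation}
\end{theorem}

Thus $L^z$ is the order of the time that the fundamental mode needs to change by an
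amount comparable to the width.

\begin{proof}
The upper bound in \eqref{e:main} is \eqref{e:upper} for the splitting $Z=R=0$. It
implies $k_1^2\w^2\le C(\eps_LL)^{2/3}=o(L^{1+2\rho})$ in all three cases of
\eqref{e:epsL}. Hence \eqref{e:lower} gives $\w\s^2\ge cL^{1+2\rho}$ for large $L$. We
square this and use the last bound in \eqref{e:upper} to find
\[
  \w^2(1+\w)\ge c\,\eps_L^{-1}L^{2+4\rho}.
\]
The right--hand side tends to infinity, so the lower bound for $\w$ follows.

Let $\rho>\frac12$. Both bounds for $\w$ are then of order $L^\alpha$. The estimate for
$\s$ follows from \eqref{e:upper} and $\s\ge k_1\w$. Consequently
$b\le CL^{4\rho/3-2}$, while the square root in \eqref{e:increment} is of order
$L^{\rho-1/2}t^{1/2}\asymp\w(t/L^z)^{1/2}$. It exceeds $2bt$ for $t\le c_0L^z$ if $c_0$
is small, which proves \eqref{e:dynamic}.
\end{proof}

\begin{remark}[The predicted exponent as a lower bound]\label{r:janssen}
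Suppose that $\w=L^{\alpha+o(1)}$ and $\s=L^{\sigma+o(1)}$ for some $\alpha$ and
$\sigma$. Then \eqref{e:main} gives
\[
  \alpha+2\sigma\ge1+2\rho .
\]
By Theorem~\ref{t:white} below, this also holds for white noise. In the usual scaling
picture the height spectrum behaves like $|k|^{-1-2\alpha}$ between the wave numbers
$k_1$ and $1$, and $\sigma=\max\{\alpha-1,0\}$. Under this relation we get
$\alpha\ge1+\frac23\rho$ for every $\rho\ge0$. So, in dimension one, a negative
correction to $\alpha=1$ as in \cite{Jan97} is possible only if the slope diverges
like a power of $L$ although $\alpha<1$. Such behaviour is known as intrinsic
anomalous scaling. See \cite{Kru94} for the phenomenon, and \cite{LoCaGa05} for
heuristic arguments against it in local models.
\end{remark}

\section{Space--time white noise}\label{sec:white}

In this section $q\equiv1$. Our second main result is the following.

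\begin{theorem}\label{t:white}
For every $\gamma>0$ there is $L_0$ such that, for $L\ge L_0$, every stationary state
of \eqref{e:sg} with space--time white noise satisfies
\[
  L^{4/7-\gamma}\le\w\le L^{10/7+\gamma},\qquad \w\s^2\ge cL .
\]
\end{theorem}

\begin{proof}
We may assume $\gamma<\frac17$. By Proposition~\ref{p:split} below and
Lemma~\ref{l:tails}, the bounds \eqref{e:upper} hold with $\eps=L^{2/7+\gamma}$. Hence
$\w\le CL^{10/7+\gamma/3}$ and $k_1^2\w^2=o(L)$. Then \eqref{e:lower} gives
$\w\s^2\ge cL$. As before this implies $\w^2(1+\w)\ge cL^2/\eps$, and so
$\w\ge cL^{4/7-\gamma/3}$.
\end{proof}

It remains to construct the splitting.

\begin{proposition}\label{p:split}
For every $\gamma>0$ there is $L_0$ such that, for $L\ge L_0$ and $\kappa\in[0,1]$,
every regular stationary solution has a splitting of cost at most $L^{2/7+\gamma}$.
Moreover, the Fourier coefficients $\widehat Z_k=L^{-1}\int_\T Z\e^{-\im kx}dx$ satisfy
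\begin{equation}\label{e:Zk}
  \E|\widehat Z_k|^2\le(2Lk^4)^{-1}.
\end{equation}
\end{proposition}

Where the slope is close to a constant $a/2$, short waves follow the equation
$\partial_tu+u_{xxxx}+au_{xxx}=\eta$. We let each increment of the noise evolve under
this equation, with the value of $a$ found where and when the increment is injected.

Fix $\delta\in(0,\frac14)$, on which constants may now depend. Define $\Lambda$ by
$L=\Lambda^{7/2-3\delta}$, assume that it is large, and set
\begin{equation}\label{e:param}
  K=\Lambda^{5/2-\delta},\qquad \ell=K\Lambda^{-2},\qquad\theta=\Lambda^{-3}.
\end{equation}
Note that
\begin{equation}\label{e:ell}
  \ell^2=L/K=\Lambda^{1-2\delta}\ge\Lambda^{1/2}.
\end{equation}
Here $\Lambda$ is a cut--off for frequencies and $K$ is a cut--off for slopes. A wave
of frequency $\Lambda$ on the slope $K$ travels a distance of order $\ell$ before it
decays.

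Let $\chi:\R\to[0,1]$ be smooth and even, with $\chi(k)=0$ for $|k|\le1$ and
$\chi(k)=1$ for $|k|\ge2$. Put $P=1-\chi(D)$. The operators $\partial_x^jP$ are
convolutions with fixed Schwartz functions, so they are bounded on $L^1(\T)$
uniformly in $L$. With $T_K(r)=\max\{-K,\min\{r,K\}\}$, define the continuous adapted
field
\[
  A(t,x)=2\,T_K\bigl(Ph_x(t,x)\bigr).
\]
For $a\in\R$ and $t>0$ let
\[
  \Gamma^a(t,x)=\frac1L\sum_k\chi(k/\Lambda)\,\e^{-tk^4+\im atk^3+\im kx}.
\]
This kernel is real and solves $\Gamma^a_t+\Gamma^a_{xxxx}+a\Gamma^a_{xxx}=0$. Using
the stochastic integral of Walsh \cite{Wal86}, set
\begin{equation}\label{e:ZY}
\begin{aligned}
  Z(t,x)&=\int_{-\infty}^t\int_\T\Gamma^{A(s,y)}(t-s,x-y)\,W(ds,dy),\\
  Y(t,x)&=\int_{-\infty}^t\int_\T A(s,y)\,\Gamma^{A(s,y)}(t-s,x-y)\,W(ds,dy).
\end{aligned}
\end{equation}
Since $A$ enters the Fourier coefficients of $Z$ only through a phase, It\^o's
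isometry gives $\E|\widehat Z_k|^2=\chi(k/\Lambda)^2/(2Lk^4)$. This proves \eqref{e:Zk}
and $\av{Z^2}\le1$. The stochastic Fubini theorem, applied to each Fourier
coefficient, shows that
\[
  dZ+(Z_{xxxx}+Y_{xxx})\,dt=\chi(D/\Lambda)\,dW .
\]
Hence $v=h-Z$ solves \eqref{e:v} with
\begin{equation}\label{e:R}
  R=2v_xZ_x-Y_x+Z_x^2,\qquad q_1(k)=\bigl(1-\chi(k/\Lambda)\bigr)^2,
\end{equation}
and $\eps_1\le\Lambda$. The first lemma shows that the dependence of the kernel on $a$
costs only a logarithm.

\begin{lemma}\label{l:kernel}
The function $G(t,x)=\sup_{|a|\le2K}|\Gamma^a_x(t,x)|$ satisfies
\[
  \int_0^\infty\!\!\int_{-L/2}^{L/2}G^2\Bigl(1+\frac{x^2}{\ell^2}\Bigr)dx\,dt
  \le C\frac{\log\Lambda}\Lambda,\qquad
  \int_\theta^\infty\!\!\int_{-L/2}^{L/2}G^2\,dx\,dt\le C\e^{-\Lambda}.
\]
\end{lemma}

\begin{proof}
Write $\chi(k/\Lambda)=\sum_\lambda\psi(k/\lambda)$, where $\lambda=2^j\Lambda$,
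$j\ge0$, and $\psi(\xi)=\chi(\xi)-\chi(\xi/2)$ is supported in $1\le|\xi|\le4$. By
Poisson summation, $\Gamma^a_x(t,x)=\sum_\lambda\sum_{n\in\Z}I_\lambda(t,x+nL)$ with
\[
  I_\lambda(t,x)=\frac{\lambda^2}{2\pi}\int_\R\im\xi\,\psi(\xi)\,
  \e^{-t\lambda^4\xi^4}\,\e^{\im(\lambda x\xi+at\lambda^3\xi^3)}\,d\xi .
\]
We claim that, for $|a|\le2K$ and $x\in\R$,
\begin{equation}\label{e:block}
  |I_\lambda(t,x)|\le Cg_\lambda(t,x),\qquad
  g_\lambda(t,x)=\frac{\lambda^2\,\e^{-t\lambda^4/2}}
  {(1+\lambda|x|)^{1/2}(1+|x|/\ell)^{2}} .
\end{equation}
The amplitude $\xi\psi(\xi)\e^{-t\lambda^4\xi^4}$ has $C^3$ norm at most
$C\e^{-3t\lambda^4/4}$.

If $|x|\ge100|a|t\lambda^2$, the first derivative of the phase has modulus at least
$\lambda|x|/2$, and its higher derivatives are bounded by $C\lambda|x|$. Three
integrations by parts gain the factor $(1+\lambda|x|)^{-3}$. This gives
\eqref{e:block}, since $\lambda\ell\ge1$.

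If $|x|<100|a|t\lambda^2$, the second derivative of the phase has modulus at least
$c\lambda|x|$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste93} states that
\[
  \Bigl|\int_J u\,\e^{\im\varphi}\,d\xi\Bigr|
  \le Cm^{-1/2}\bigl(\|u\|_{L^\infty(J)}+\|u'\|_{L^1(J)}\bigr)
\]
if $|\varphi''|\ge m$ on the interval $J$. It gains the factor
$(1+\lambda|x|)^{-1/2}$. In this case we also have $|x|\le200\,\ell\,t\lambda^4$, so
$(1+|x|/\ell)^2\le C\e^{t\lambda^4/4}$, and \eqref{e:block} follows again.

For $|x|\le L/2$ and $n\ne0$ we have $|x+nL|\ge|n|L/2$. Since $\ell\le L$, this implies
$g_\lambda(t,x+nL)\le Cn^{-2}g_\lambda(t,x)$. Hence $G\le C\sum_\lambda g_\lambda$ on
$[-L/2,L/2]$. Finally, for $\tau\ge0$,
\[
  \int_\tau^\infty\!\!\int_\R g_\lambda^2\Bigl(1+\frac{x^2}{\ell^2}\Bigr)dx\,dt
  \le C\e^{-\tau\lambda^4}\,\frac{\log(\lambda\ell)}\lambda .
\]
We take $\tau=0$ and $\tau=\theta$, and sum over $\lambda$ with Minkowski's inequality.
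\end{proof}

By the Burkholder--Davis--Gundy inequality, for every $p\ge2$,
\begin{equation}\label{e:BDG}
  \av{|Z_x|^p}^{1/p}+K^{-1}\av{|Y_x|^p}^{1/p}
  \le C_p\Bigl(\frac{\log\Lambda}\Lambda\Bigr)^{1/2}.
\end{equation}
In particular $\av{Z_x^4}\le1$ for large $\Lambda$, and $\av{R^2}<\infty$ because $h$ is
regular. So we have a splitting, and its cost is at most $2N$, where
\[
  N=\Lambda+\av{R^2}<\infty .
\]
Lemmas~\ref{l:entropy} and \ref{l:tails} therefore apply with $\eps$ replaced by $2N$.
We use them to show that the coefficient $A$ varies slowly.

\begin{lemma}\label{l:slow}
Let $A_0(t,x)=A(t-\theta,x)$. For $0\le r\le\theta$ and $y\in\R$,
\begin{align}
  \av{|A(\cdot-r,\cdot-y)-A_0|^2}&\le C(\ell^2+y^2)N,\label{e:slow1}\\
  \av{|2v_x-A_0|^2}&\le C\ell^2N.\label{e:slow2}
\end{align}
\end{lemma}

\begin{proof}
Since $\Lambda\ge2$, we have $PZ=0$ and $A=2T_K(Pv_x)$. The map $T_K$ is
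$1$--Lipschitz, so \eqref{e:energy} gives
\[
  \av{|A(\cdot,\cdot-y)-A|^2}\le4y^2\av{v_{xx}^2}\le Cy^2N .
\]
For increments in time we apply $\partial_xP$ to \eqref{e:v}. The drift is
\[
  -\partial_x^3P(v_{xx}+R)-2\partial_x^2P(v_xv_{xx})+\kappa\,\partial_x^2P(h_x^3).
\]
By \eqref{e:energy} and \eqref{e:moment}, the average of its modulus is at most
\[
  C\bigl(N^{1/2}+(NL)^{1/3}N^{1/2}+N^{3/4}\bigr)\le CL^{1/3}N^{5/6}.
\]
Over a time $r$, the noise term has pointwise variance at most $Cr$. As $|A|\le2K$, we
obtain for $r\le\theta$
\[
  \av{|A(\cdot-r,\cdot)-A|^2}
  \le CK\bigl(\theta L^{1/3}N^{5/6}+\theta^{1/2}\bigr)
  \le C\bigl(\Lambda^{2/3}N^{5/6}+\Lambda\bigr)\le C\Lambda^{1/2}N,
\]
where we used \eqref{e:param} and $N\ge\Lambda$. By stationarity and \eqref{e:ell}, the
two increment bounds prove \eqref{e:slow1}.

Next, $|2v_x-A|\le2(|v_x|-K)_++2|v_x-Pv_x|$. By \eqref{e:tail} and \eqref{e:ell},
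\[
  \av{(|v_x|-K)_+^2}\le CNL\int_K^\infty r^{-2}\,dr=C\ell^2N .
\]
Also $\av{|v_x-Pv_x|^2}\le\av{v_{xx}^2}\le CN$. Together with \eqref{e:slow1} for
$r=y=0$, this proves \eqref{e:slow2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
We write \eqref{e:R} as
\[
  R=(2v_x-A_0)Z_x+(A_0Z_x-Y_x)+Z_x^2=R_1+R_2+R_3 .
\]
We already know that $\av{R_3^2}\le1$.

To estimate $R_2$, split the integrals in \eqref{e:ZY} at $s=t-\theta$. By It\^o's
isometry and Lemma~\ref{l:kernel}, the part with $s<t-\theta$ has mean square at most
$CK^2\e^{-\Lambda}$. The variable $A_0(t,x)$ is measurable at time $t-\theta$, so it can
be moved inside the remaining integral, which becomes
\[
  \int_{t-\theta}^t\int_\T\bigl(A_0(t,x)-A(s,y)\bigr)\,
  \Gamma_x^{A(s,y)}(t-s,x-y)\,W(ds,dy).
\]
We apply It\^o's isometry, bound the kernel by $G$, average in $x$ and use
\eqref{e:slow1}. The mean square of this part is at most
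\[
  CN\int_0^\theta\!\!\int_{-L/2}^{L/2}G(r,y)^2(\ell^2+y^2)\,dy\,dr
  \le CN\ell^2\,\frac{\log\Lambda}\Lambda .
\]
By \eqref{e:ell} we conclude that $\av{R_2^2}\le C\Lambda^{-\delta}N$.

For $R_1$ let $S=\{Z_x^2>\Lambda^{\delta-1}\}$. By \eqref{e:slow2} and \eqref{e:ell},
\[
  \av{R_1^2\,\uno_{S^c}}\le C\Lambda^{\delta-1}\ell^2N=C\Lambda^{-\delta}N .
\]
Taking $p$ large in \eqref{e:BDG} gives $\av{|Z_x|^{10}\uno_S}\le C\Lambda^{-50}$. Then
H\"older's inequality and \eqref{e:moment} yield
\begin{align*}
  \av{R_1^2\,\uno_S}
  &\le\av{|2v_x-A_0|^{5/2}}^{4/5}\av{|Z_x|^{10}\uno_S}^{1/5}\\
  &\le C\bigl((NL)^{2/3}+K^2\bigr)\Lambda^{-10}\le C\Lambda^{-1}N .
\end{align*}

Altogether $N\le\Lambda+C\Lambda^{-\delta}N$. Since $N$ is finite, $N\le2\Lambda$ for
large $L$. The cost is thus at most $4L^{1/(7/2-3\delta)}$, which is below
$L^{2/7+\gamma}$ if $\delta$ is small and $L$ is large.
\end{proof}

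\section{Existence of stationary states}\label{sec:exist}

It remains to check that the class of Definition~\ref{def:state} is not empty. We use
the compactness method of Flandoli and G\k{a}tarek \cite{FlGa95}, see also
\cite{BlHa04}. In this section $L$ is fixed and bounds may depend on it.

\begin{proposition}\label{p:exist}
For the noises of Section~\ref{sec:ex} and all sufficiently large $L$, equation
\eqref{e:sg} has a stationary state.
\end{proposition}

\begin{proof}
Consider a sequence of stationary solutions of \eqref{e:reg}, or of its spectral
Galerkin approximations, along which
\begin{equation}\label{e:compact}
  \E\|h(t)\|_{H^{5/4}}^2+\av{|h_x|^{5/2}}+\kappa\av{h_x^4}
\end{equation}
is bounded. For each $T$ the drifts are bounded in
$L^{5/4}(\Omega\times(-T,T);H^{-4})$. So the solutions are bounded in probability in
\[
  C^{1/5}([-T,T];H^{-4})\cap L^2(-T,T;H^{5/4}).
\]
By the Arzel\`a--Ascoli theorem and interpolation, their laws are tight in
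$C(\R;H^{-5})\cap L^2_{\mathrm{loc}}(\R;H^1)$. Along a subsequence, and after a change
of probability space, the pairs $(h,W)$ converge almost surely. Then $h_x^2$ converges
in $L^1_{\mathrm{loc}}$. Joint stationarity passes to the limit, and so does the
independence of the future increments of $W$ from the past of $(h,W)$. We use this
argument twice.

First fix $\kappa>0$. Let $h^n$ solve the Galerkin approximation of \eqref{e:reg} with
zero initial condition, let $\zeta^n$ solve the corresponding linear equation, and put
$y=h^n-\zeta^n$. We have $\int y_{xx}y_x^2\,dx=0$ and
$(h^n_x)^2-y_x^2=2h^n_x\zeta^n_x-(\zeta^n_x)^2$. Young's inequality therefore gives
\[
  \frac{d}{dt}\|y\|_{L^2}^2+\|y_{xx}\|_{L^2}^2+\frac\kappa4\|h^n_x\|_{L^4}^4
  \le C_\kappa\|\zeta^n_x\|_{L^4}^4 .
\]
The process $\zeta^n$ is Gaussian and $\sum_kq(k)|k|^{-3/2}<\infty$, so
$\E\|\zeta^n_x\|_{L^4}^4$ and $\E\|\zeta^n\|_{H^{5/4}}^2$ are bounded uniformly in $n$
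and $t$. The Krylov--Bogoliubov argument now provides stationary Galerkin solutions for
which \eqref{e:compact} is bounded in $n$. The bound on the fourth moment of the slope
lets the cubic term pass to the limit $n\to\infty$. By Fatou's lemma the limit is a
regular stationary solution of \eqref{e:reg}.

Now let $\kappa\to0$. These solutions have splittings of cost bounded uniformly in
$\kappa$, namely $Z=R=0$ for correlated noise and the one of
Proposition~\ref{p:split} for white noise. By \eqref{e:energy}, \eqref{e:moment} and
\eqref{e:Zk}, the quantity \eqref{e:compact} is bounded uniformly in $\kappa$. Moreover
\[
  \kappa\av{|h_x|^3}\le\kappa^{1/4}\bigl(\kappa\av{h_x^4}\bigr)^{3/4}\longrightarrow0 .
\]
Hence every limit point solves \eqref{e:sg} and is a stationary state.
\end{proof}

\end{document}
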